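\documentclass{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bG}{\boldsymbol{\Gamma}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\ww}{\omega^\omega}
\newcommand{\sm}{\setminus}
\newcommand{\conc}{{}^\smallfrown}

\title{Invariant Games and Determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Crone, Fishman and Jackson proved that, for a countably infinite group $G$ and a ``reasonable'' pointclass $\bG$, the determinacy of the shift-invariant $\bG$ sets implies $\bG$-determinacy. We prove this for every pointclass, with no closure hypothesis. For reasonable pointclasses we show that the coordinates may be played in any prescribed order if $G$ has no free subsemigroup of rank two. Under CH this condition is exact for virtually solvable groups and for linear groups. We also treat arbitrary Borel equivalence relations and arbitrary subshifts, and construct a reasonable pointclass for which Turing determinacy holds and determinacy fails.
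\end{abstract}

\maketitle

\section{Introduction}

Let $\bG$ be a pointclass, that is, a family of subsets of Polish spaces containing all continuous preimages of its members (see \cite{Kechris} for background). Given an equivalence relation $E$ on $2^\omega$ or $\ww$, one may assume determinacy only for the $E$-invariant $\bG$ sets and ask whether all $\bG$ sets must then be determined. The classical instance is Turing equivalence. There the answer is yes for $\bS^1_1$ by Harrington \cite{Harrington}, and for the class of all sets in $L(\R)$ by a theorem of Woodin. Games for shift actions appear in the work of Marks, who used them in Borel combinatorics \cite{Marks16} and to build analogues of Martin's cone measure \cite{Marks17}.

The general question was raised by Crone, Fishman and Jackson \cite{CFJ}. Their main theorem \cite[Theorem 3]{CFJ} gives a positive answer for the shift action of any countably infinite group, provided that $\bG$ is \emph{reasonable}, a closure condition involving $\bD^0_6$ sets and functions. Their second theorem \cite[Theorem 15]{CFJ} does the same for uncountable subshifts of $2^\Z$ of finite type. We know of no later improvement of either result.

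Our main result, Theorem~\ref{main}, removes the closure hypothesis altogether. The proof in \cite{CFJ} recovers each move of a given game as a limit, which raises the complexity of the payoff. We instead turn each undetermined set into an undetermined invariant set which is a \emph{continuous} preimage of it.

Both proofs choose the order in which the coordinates are played, so one may ask whether every order works. For arbitrary pointclasses the answer is no, for every group. For reasonable pointclasses it depends on the group. Every order works if $G$ has no free subsemigroup of rank two (Theorem~\ref{every}), for instance if $G$ is abelian, torsion, or of subexponential growth. Some order fails if $G$ contains $\F_2$, and under CH some order fails even for certain solvable groups (Theorem~\ref{fail}). We fall short of a characterization for all groups, but under CH we obtain one for virtually solvable and for linear groups (Corollary~\ref{exact}).

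In \S\ref{sec:shift} we state these results. The main theorem is proved in \S\ref{sec:codes} and \S\ref{sec:main}. Arbitrary orders are treated in \S\ref{sec:every} and the counterexamples in \S\ref{sec:fail}. In \S\ref{sec:ged} we turn to general Borel equivalence relations and subshifts, remove the closure hypothesis from the second theorem of \cite{CFJ}, and answer Questions 21 and 22 of that paper. We work in ZF+DC, except in statements marked ZFC or CH (meaning ZFC+CH).

\section{Shift Actions}\label{sec:shift}

Throughout, $G$ is a countably infinite group with identity $e$, and $S$ is $2$ or $\omega$. We call the elements of $G$ \emph{cells}. The shift action on $S^G$ is given by $g\cdot x(h)=x(g^{-1}h)$, and $E_G$ is its orbit equivalence relation. Players I and II are also called players $0$ and $1$.

An \emph{enumeration} is a bijection $\pi\colon\omega\to G$. In the \emph{$\pi$-game} for $B\subseteq S^G$ the players alternately choose $x(\pi(0)),x(\pi(1)),\dots\in S$, and I wins if $x\in B$. Thus player $j$ owns the cells in $G_j=\{\pi(2m+j):m\in\omega\}$. A player \emph{can force} a set if he has a strategy all of whose runs lie in that set.

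\begin{definition}
\emph{$(\bG,E_G,\pi)$-determinacy} on $S^G$ is the statement that the $\pi$-game is determined for every invariant $B\subseteq S^G$ in $\bG$. \emph{$\bG$-determinacy on $S$} is the statement that every $\bG$ subset of $S^\omega$ is determined.
\end{definition}

The hypothesis called $(\bG,E_G)$-determinacy in \cite{CFJ} is that $(\bG,E_G,\pi)$-determinacy holds for all $\pi$.

\begin{definition}
Following \cite{CFJ}, $\bG$ is \emph{reasonable} if it is closed under preimages by $\bD^0_6$-measurable functions and under union and intersection with $\bD^0_6$ sets. It is \emph{Borel-closed} if it is moreover closed under preimages by all Borel functions.
\end{definition}

For reasonable $\bG$, determinacy on $2$ and on $\omega$ are equivalent, by the usual coding of a move $n$ as $0^n1$. In that case we omit the alphabet.

\begin{theorem}\label{main}
Every countably infinite group $G$ has an enumeration $\pi$ such that, for $S\in\{2,\omega\}$ and for every pointclass $\bG$, $(\bG,E_G,\pi)$-determinacy on $S^G$ is equivalent to $\bG$-determinacy on $S$.
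\end{theorem}

\begin{theorem}\label{every}
Suppose $G$ has no free subsemigroup of rank two. Then for every enumeration $\pi$ and every reasonable $\bG$, $(\bG,E_G,\pi)$-determinacy on $S^G$ is equivalent to $\bG$-determinacy.
\end{theorem}

Call $a,b\in G$ a \emph{graded pair} if they freely generate a semigroup and some homomorphism $\chi\colon\langle a,b\rangle\to\R$ has $\chi(a)=\chi(b)\ne0$. An example in a solvable group is the pair of affine maps $t\mapsto 2t$ and $t\mapsto 2t+1$.

\begin{theorem}[ZFC]\label{fail}
In each of the following cases there are an enumeration $\pi$ of $G$ and a pointclass $\bG$ such that $(\bG,E_G,\pi)$-determinacy holds on $S^G$ and $\bG$-determinacy on $S$ fails.
\begin{enumerate}
\item $G$ is arbitrary.
\item $G$ contains $\F_2$. Here $\bG$ can be taken Borel-closed.
\item $G$ has a graded pair and CH holds. Again $\bG$ can be taken Borel-closed.
\end{enumerate}
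There is also a Borel-closed $\bG$ such that all Turing-invariant $\bG$ sets are determined and $\bG$-determinacy fails.
\end{theorem}

\begin{corollary}[CH]\label{exact}
Let $G$ be virtually solvable or linear. The conclusion of Theorem~\ref{every} holds for $G$ if and only if $G$ has no free subsemigroup of rank two.
\end{corollary}

The proof of Theorem~\ref{main} divides into a combinatorial part and a game argument, linked by the following notion.

\begin{definition}\label{def:code}
A \emph{marked code} on $G$ consists of pairwise disjoint nonempty sets $F_0,F_1,Z_0,Z_1,C_0,C_1,C_2,\dots\subseteq G$, with $F_0,F_1$ finite, and a function $x_*\colon G\sm\bigcup_nC_n\to 2$ which is $1$ on $F_0\cup F_1$ and $0$ on $Z_0\cup Z_1$. For $z\in\ww$ let $x_z$ be the extension of $x_*$ to $G$ with constant value $z(n)$ on each $C_n$. We require:
\begin{enumerate}
\item $gF_i\cap Z_j\neq\emptyset$ for all $g\ne e$ and $i,j\in\{0,1\}$.
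\item For every $n$ there is a finite $W_n\subseteq G$ such that, for all $g,g',z,z'$, if $x_z(gw)=x_{z'}(g'w)$ for all $w\in W_n$, then $z(n)=z'(n)$.
\end{enumerate}
\end{definition}

Condition (2) says that each digit of $z$ can be read in a bounded window placed anywhere. Condition (1) lets either player mark the origin in a way that the other cannot forge.

\begin{theorem}\label{code}
Every countably infinite group has a marked code.
\end{theorem}

\begin{theorem}\label{game}
If $G$ has a marked code, then it has an enumeration $\pi$ with the following property. For $S\in\{2,\omega\}$ and every undetermined $A\subseteq S^\omega$, some invariant $B\subseteq S^G$ is a continuous preimage of $A$ and has an undetermined $\pi$-game.
\end{theorem}

These two theorems give the forward implication of Theorem~\ref{main}. The reverse implication is trivial.

\section{Marked Codes}\label{sec:codes}

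To obtain condition (2) we use nested marker sets, each recognizable from the earlier ones. This idea is due to Gao, Jackson and Seward \cite{GJS}, who used it to construct perfect families of points with disjoint orbit closures. We need a sparse version, which leaves room for condition (1).

\begin{lemma}\label{sidon}
For every $N$ there is $D\subseteq G$ of size $N$ with $|gD\cap D|\le2$ for all $g\ne e$.
\end{lemma}

\begin{proof}
The number $|gD\cap D|$ counts the pairs $(u,v)\in D^2$ with $uv^{-1}=g$. Given $D$, add a point $t\notin DD^{-1}D$. Each $g\neq e$ gains at most two pairs, one of the form $(t,v)$ and one of the form $(u,t)$. If it gains any, then $g\notin DD^{-1}$, so it had none before.
\end{proof}

\begin{lemma}\label{color}
If $F_0,F_1\subseteq G$ have size $30$, there is a partition $G=Y_0\sqcup Y_1$ with $|gF_i\cap Y_j|\ge3$ for all $g,i,j$.
\end{lemma}

\begin{proof}
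We use the local lemma \cite{EL}: if each of finitely many events has probability at most $p$ and is mutually independent of all but $d$ others, and $4pd\le1$, then the events can all be avoided. Let $N=30$ and assign the cells to $Y_0$ or $Y_1$ independently and uniformly. A given $gF_i$ violates the conclusion with probability at most $6N^22^{-N}$, and it meets $g'F_{i'}$ for at most $2N^2$ pairs $(g',i')$. Since $48N^42^{-N}<1$, any finitely many of the requirements can be met. Compactness of $2^G$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{code}]
Call $H\subseteq G$ \emph{syndetic} if for some finite $V$ every $gV$ meets $H$. Replacing $V$ by $V\cup tV\cup\{e\}$, where $tV\cap V=\emptyset$, we can then arrange that $e\in V$ and every $gV$ contains at least two points of $H$.

Take $D$ as in Lemma~\ref{sidon} and write
\[
D=F_0\sqcup F_1\sqcup D',\qquad D'=P\sqcup\{p,q,r\},\qquad |F_0|=|F_1|=30,\quad |P|=3.
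\]
Let $H_0\ni e$ be maximal such that the sets $hDD^{-1}$, $h\in H_0$, are pairwise disjoint. By maximality $H_0$ is syndetic. Each translate $gD$ meets $hD$ for at most one $h\in H_0$. In particular the sets $hD$, $h\in H_0$, are pairwise disjoint.

Given a syndetic $H_n$, fix a finite ordered set $V_n\ni e$ such that every $gV_n$ contains two points of $H_n$. Let $H_{n+1}\subseteq H_n$ be maximal such that the sets $hV_n$, $h\in H_{n+1}$, are pairwise disjoint. Every $gV_nV_nV_n^{-1}$ meets $H_{n+1}$, so $H_{n+1}$ is syndetic. For $h\in H_{n+1}$ let $m_n(h)=hu$, where $u$ is the first element of $V_n\sm\{e\}$ with $hu\in H_n$. By the disjointness of the sets $hV_n$, the map $m_n$ is an injection of $H_{n+1}$ into $H_n\sm H_{n+1}$. Since $m_n(h)\in hV_n$, the set $H_n\sm H_{n+1}$ is also syndetic.

Let $Y_0,Y_1$ come from Lemma~\ref{color}, and put
\[
U=F_0\cup F_1\cup H_0D',\qquad Z_j=Y_j\sm U,\qquad C_n=(H_n\sm H_{n+1})r.
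\]
Let $x_*$ take the value $1$ exactly on
\[
F_0\cup F_1\cup H_0P\cup H_1p\cup\bigcup_n m_n(H_{n+2})q.
\]
Every $x_z$ vanishes outside $U$, and $U\subseteq H_0D$.

To check (1), let $g\ne e$. If $gF_i$ meets $U$, then $gF_i\cap U\subseteq hD$ for a single $h\in H_0$. We have $h\neq g$, since for $g\in H_0\sm\{e\}$ the set $U\cap gD=gD'$ misses $gF_i$. Hence $|gF_i\cap U|\le2$, and so $gF_i$ meets $Z_j$.

To check (2), call a function $\Phi$ on $G\times\ww$ \emph{local} if for some finite $W$ the value $\Phi(g,z)$ is determined by $\langle x_z(gw):w\in W\rangle$. If $\Phi$ is local, so is $(g,z)\mapsto\Phi(gu,z)$ for each fixed $u$. Any function of finitely many local functions is local.

We show by induction on $n$ that the truth value of ``$g\in H_n$'' is local. If $x_z$ is identically $1$ on $gP$, then $gP\subseteq hD$ for a single $h\in H_0$, so $|gD\cap hD|\geq3$ and $g=h$. Thus $g\in H_0$ iff $x_z$ is identically $1$ on $gP$. Next, $g\in H_1$ iff $g\in H_0$ and $x_z(gp)=1$. Finally, the maps $m_n$ are injective and have disjoint ranges, so
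\[
g\in H_{n+2}\iff g\in H_{n+1}\text{ and }x_z(m_n(g)q)=1.
\]
Here $g^{-1}m_n(g)\in V_n$ is determined by the truth values of ``$gu\in H_n$'' for $u\in V_n$. This completes the induction.

Now choose a finite $V$ such that every $gV$ meets $H_n\sm H_{n+1}$. Then $z(n)=x_z(gur)$ for any $u\in V$ with $gu\in H_n\sm H_{n+1}$. So $(g,z)\mapsto z(n)$ is local, which is (2).
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

It remains to prove Theorem~\ref{game}. Two lemmas take the place of closure properties of the pointclass.

\begin{lemma}\label{dense}
Every undetermined $A\subseteq S^\omega$ has a continuous preimage $A'\subseteq S^\omega$ which is undetermined, dense, and has dense complement.
\end{lemma}

\begin{proof}
Let $T$ be the tree of positions $s$ such that the game $A$ is undetermined from every initial segment of $s$, including $s$. If a player moves out of $T$, then his opponent has a winning strategy from the resulting position. Consequently every $s\in T$ has an immediate successor in $T$. Let $\ell(\emptyset)=\emptyset$. Let $\ell(s\conc a)$ be $\ell(s)\conc a$ if this lies in $T$, and otherwise the least immediate successor of $\ell(s)$ in $T$. This induces a continuous $\ell\colon S^\omega\to[T]$. Put $A'=\ell^{-1}(A)$.

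Suppose a player has a winning strategy for $A'$ from some position $s$. He can then win $A$ from $\ell(s)$ as follows. While his opponent stays in $T$, he feeds the opponent's moves to the strategy and plays the $\ell$-image of the resulting run. If the opponent leaves $T$, he switches to a winning strategy. This contradicts $\ell(s)\in T$. So $A'$ is undetermined from every position, and in particular both $A'$ and its complement are dense.
\end{proof}

\begin{lemma}\label{patch}
Suppose $A\subseteq S^\omega$ and its complement are dense. Let $K\subseteq S^G$ be closed and $f\colon K\to S^\omega$ continuous. Let $U_1,U_2\subseteq S^G$ be open, with $R=U_1\sm U_2$ disjoint from $K$. Then $R\cup f^{-1}(A)\subseteq S^G$ is a continuous preimage of $A$.
\end{lemma}

\begin{proof}
We read $x\in S^G$ one cell at a time and write an element of $S^\omega$. Let $N_k$ be the cylinder determined by the first $k$ cells of $x$. As long as $N_k$ meets $K$, our output at stage $k$ is the longest string of length at most $k$ which is an initial segment of $f(y)$ for all $y\in N_k\cap K$. If $x\in K$, this produces $f(x)$.

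Once $N_k\cap K=\emptyset$, we take a point outside $A$ extending the output so far and copy it, one digit per stage. If we later find that $N_k\subseteq U_1$, we switch to a point of $A$ extending the output so far. If after that we find that $N_k\subseteq U_2$, we switch for the last time, to a point outside $A$. For $x\notin K$ the result lies in $A$ iff $x\in R$. Each output digit depends on finitely many cells, so the map is continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{game}]
Fix a marked code. By condition (1), $Z_0$ and $Z_1$ are infinite. Partition $G$ into $G_0$ and $G_1$ so that $F_j\cup Z_j\subseteq G_j$ and $C_n\subseteq G_{n\bmod2}$. Fix an ordering of $G$ of type $\omega$. Let $\pi(m)$ be the first unused available cell of $G_{m\bmod 2}$, where the cells of $C_{n+1}$ become available once some cell of $C_n$ has been used, and all other cells are available from the start. Each available cell is eventually used, so by induction on $n$ all cells are used. Let $c_n$ be the first cell of $C_n$ to be used. Then $c_0,c_1,\dots$ are played in this order, by the two players alternately.

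Call a move \emph{correct} if it is made at some $c_n$, or is made at another cell of $C_n$ and repeats the value at $c_n$, or is made outside $\bigcup_nC_n$ and agrees with $x_*$. The runs in which all moves are correct form the closed set $M=\{x_z:z\in S^\omega\}$. In any other run, the \emph{offender} is the player who makes the first incorrect move.

Call $h\in G$ a \emph{mark} of $x\in S^G$ if $x$ is identically $1$ on $hF_0$ or on $hF_1$. This is a clopen condition on $x$, and $h$ is a mark of $x$ iff $gh$ is a mark of $g\cdot x$. Condition (1) gives, for each $j$:
\begin{equation}\label{mark}
\text{if $x$ is $1$ on $F_j$ and $0$ on $Z_j$, then $e$ is the unique mark of $x$.}
\end{equation}

Let $K$ be the closure of $G\cdot M$. By condition (2), the restriction of $g\cdot x_z$ to $W_n$ determines $z(n)$. Hence there is a continuous $f\colon K\to S^\omega$ with $f(g\cdot x_z)=z$. It is invariant on $G\cdot M$, and so on $K$. We also have:
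\begin{equation}\label{closed}
\text{if $x\in K$ and $e$ is a mark of $x$, then $x\in M$.}
\end{equation}
Indeed, write $x=\lim_k g_k\cdot x_{z_k}$. For large $k$, $e$ is a mark of $g_k\cdot x_{z_k}$, so $g_k=e$ by \eqref{mark}. Thus $x$ lies in the closed set $M$.

Now let $A\subseteq S^\omega$ be undetermined. By Lemma~\ref{dense} we may assume that $A$ and its complement are dense. Let $U_1$ be the set of $x$ having a mark $h$ such that $h^{-1}\cdot x\notin M$ and II is the offender in $h^{-1}\cdot x$. Let $U_2$ be the set of $x$ with at least two marks. Both sets are open and invariant, and $U_1\cap K=\emptyset$ by \eqref{closed}. So
\[
B=(U_1\sm U_2)\cup f^{-1}(A)
\]
is invariant, and by Lemma~\ref{patch} it is a continuous preimage of $A$.

Suppose that player $j$ has a winning strategy $\sigma$ in the $\pi$-game for $B$. We claim that $\sigma$ moves correctly as long as the opponent has done so. Otherwise there is a position consistent with $\sigma$ in which $j$ has just made the first incorrect move. Let the opponent continue by playing $1$ on $F_{1-j}$ and $0$ on $Z_{1-j}$, as he has done so far. By \eqref{mark} the resulting run $x$ has $e$ as its unique mark, and by \eqref{closed} it is not in $K$. So $x\in B$ iff II is the offender, and $j$ loses. This proves the claim.

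Player $j$ can now play the game $A$ by simulating the $\pi$-game. He enters his opponent's move $z(n)$ at $c_n$, fills the opponent's other cells correctly, and takes his own moves $z(n)$ from the values that $\sigma$ plays at $c_n$. By the claim the simulated run is $x_z$, and $x_z\in B$ iff $z\in A$. So $j$ wins $A$, a contradiction.
\end{proof}

\section{Arbitrary Enumerations}\label{sec:every}

We write $Y\subseteq^*Y'$ if $Y\sm Y'$ is finite. The hypothesis of Theorem~\ref{every} is used only through the following form of the ping-pong lemma.

\begin{lemma}\label{pingpong}
Suppose $Y\subseteq G$ is infinite, $aY\subseteq^*Y$, $bY\subseteq^*Y$, and $aY\cap bY$ is finite. Then $a,b$ freely generate a semigroup.
\end{lemma}

\begin{proof}
Every positive word $w$ in $a,b$ satisfies $wY\subseteq^*Y$. After cancellation, and up to symmetry, a nontrivial relation has the form $aw=bw'$ or $aw=e$. The first gives $awY\subseteq^*aY\cap bY$. The second gives $bY\subseteq^*Y=awY\subseteq^*aY$. In both cases $aY\cap bY$ is infinite.
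\end{proof}

As in \cite{CFJ}, the players will declare their moves in the limit, and a winning strategy will be made to commit itself at a finite stage. What is new is the way each player's cells are located when $\pi$ is not ours to choose.

\begin{proof}[Proof of Theorem~\ref{every}]
Fix $\pi$, and with it $G_0$ and $G_1$. We choose pairwise disjoint infinite sets $C_n\subseteq G_{n\bmod2}$, with union $C$, and a function $r\colon G\sm C\to2$ such that:
\begin{quote}
if $h\ne e$ and $hG_i\cap G_j$ is infinite, then there is $u\in G_i\sm C$ with $hu\in G_j\sm C$ and $r(u)\ne r(hu)$.
\end{quote}
This is done by recursion. There are countably many requirements, and each can be met with one or two cells not used before.

Say that player $i$ \emph{signs $x$ at $g$} if $x(gu)=r(u)$ for all $u\in G_i\sm C$. Suppose $i$ signs $x$ at $g$ and $j$ signs $x$ at $g'$, with $(i,g)\neq(j,g')$. Then $gG_i\cap g'G_j$ is finite. This is clear if $g=g'$. Otherwise, were the intersection infinite, the displayed property for $h=g'^{-1}g$ would give $u$ with $x(gu)=r(u)\neq r(hu)=x(g'hu)=x(gu)$.

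Let $Y$ be the invariant set of points which both players sign somewhere. If $x\in Y$, each player signs $x$ at exactly one place. For suppose $i$ signs at $g\ne g'$ and $1-i$ signs at $k$. Then $gG_i\cap g'G_i$ is finite, and both $gG_i$ and $g'G_i$ are almost contained in $G\sm kG_{1-i}=kG_i$. By Lemma~\ref{pingpong}, $k^{-1}g$ and $k^{-1}g'$ freely generate a semigroup, contrary to hypothesis. Write $g_i(x)$ for the place where $i$ signs $x\in Y$, so that $g_i(h\cdot x)=hg_i(x)$.

Say that $x$ \emph{declares $m$ at $n$} if $x\in Y$ and $x(g_{n\bmod2}(x)c)=m$ for all but finitely many $c\in C_n$. This is an invariant $\bS^0_2$ condition, and it holds for at most one $m$. Let $Y^*$ be the $\bP^0_3$ set of points which declare a value at every $n$. Let $d(x)\in S^\omega$ be the sequence declared by $x\in Y^*$, and let $d$ be constant off $Y^*$. Then $d$ is $\bD^0_4$-measurable. Let $R$ be the $\bS^0_3$ set of those $x$ such that either II does not sign $x$, or $x\in Y\sm Y^*$ and the first $n$ without a declaration is odd. Given $A\subseteq S^\omega$ in $\bG$, the set
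\[
B=R\cup\bigl(Y^*\cap d^{-1}(A)\bigr)
\]
is invariant and lies in $\bG$. Let player $j$ have a winning strategy $\sigma$ in the $\pi$-game for $B$. We describe a winning strategy for $j$ in $A$.

While playing $z(0),z(1),\dots$ in $A$, he builds positions $p_0\subsetneq p_1\subsetneq\cdots$ of the $\pi$-game, starting with $p_0=\emptyset$. Let $K_n$ be the closed set of runs which extend $p_n$, follow $\sigma$, and in which the opponent's moves after $p_n$ agree with $r$ off $C$ and equal $z(k)$ on $C_k$, for each $k<n$ with $k\not\equiv j\pmod 2$. Each $p_{n+1}$ will be an initial segment of a run in $K_n$. Hence the $K_n$ are nonempty and decreasing. In every $x\in K_0$ the opponent signs at $e$. Since $\sigma$ is winning, it follows that $x\in Y$ and $g_{1-j}(x)=e$. We maintain that every $x\in K_n$ declares $z(k)$ at $k$ for all $k<n$.

If $z(n)$ is the opponent's move, let $p_{n+1}$ be the least proper extension of $p_n$ which lies on a run in $K_n$. All runs in $K_{n+1}$ then declare $z(n)$ at $n$.

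Suppose $z(n)$ is $j$'s move. Every $x\in K_n$ declares some value at $n$, since otherwise $j$ loses the run $x$. So $K_n$ is covered by the countably many closed sets
\[
D_{g,m,F}=\{x: j\text{ signs $x$ at $g$, and }x(gc)=m\text{ for all }c\in C_n\sm F\},
\]
where $g\in G$, $m\in S$ and $F\subseteq G$ is finite. By the Baire category theorem there are $p_{n+1}\supsetneq p_n$ and $g,m,F$ such that the runs in $K_n$ extending $p_{n+1}$ form a nonempty subset of $D_{g,m,F}$. Player $j$ takes the first such choice in a fixed list and plays $z(n)=m$. All runs in $K_{n+1}$ then declare $m$ at $n$.

The run $x=\bigcup_np_n$ lies in every $K_n$. It therefore follows $\sigma$, lies in $Y^*$, and has $d(x)=z$. Since $x\in B$ iff $z\in A$, player $j$ wins. The reverse implication of the theorem is trivial.
\end{proof}

\section{Counterexamples}\label{sec:fail}

In this section we prove Theorem~\ref{fail}, using Borel determinacy \cite{Martin75} freely. We begin with a variant of Bernstein's construction.

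\begin{lemma}[ZFC]\label{split}
There is an undetermined $A_*\subseteq2^\omega$ with the following property. Suppose $E$ is a Borel equivalence relation on a Polish space $X$, $f\colon X\to2^\omega$ is Borel, and $f^{-1}(A_*)$ is invariant. Then there is a countable $C\subseteq 2^\omega$ such that $f^{-1}(C)$ is invariant and $f$ is constant on every class outside $f^{-1}(C)$.
\end{lemma}

\begin{proof}
List in type $2^{\aleph_0}$ the uncountable analytic sets $Z\subseteq 2^\omega\times2^\omega$ which miss the diagonal. Each has size $2^{\aleph_0}$, so at its stage it contains a pair with a coordinate whose membership in $A_*$ is still undecided. Decide membership so that exactly one coordinate of this pair is in $A_*$. The resulting set splits every perfect set, and so is undetermined.

Given $E$ and $f$, the analytic set $\{(f(x),f(y)):xEy,\ f(x)\ne f(y)\}$ contains no pair split by $A_*$. It is therefore countable. Let $C$ consist of the coordinates of its members.
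\end{proof}

Let $\bG_c$, $\bG_f$ and $\bG_b$ be the classes of preimages of $A_*$ under continuous maps, maps of finite Baire class, and Borel maps, respectively. Determinacy fails for all three, on either alphabet. By modifying a map to be constant on a given set, we see that $\bG_f$ is reasonable and $\bG_b$ is Borel-closed.

The next lemma lets a player follow several strategies at once. Part (1) adapts the games of Marks \cite{Marks16,Marks17} to enumerations.

\begin{lemma}\label{filter}
\begin{enumerate}
\item If $G$ contains $\F_2$, then for some enumeration, the invariant sets that a given player can force are closed under countable intersections, for each of the two players.
\item If $G$ has a graded pair, then for some enumeration, the invariant sets that I can force are closed under finite intersections.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose the sets $h_nG_j$ are pairwise disjoint subsets of $G_j$. Call the remaining cells of $G_j$ \emph{idle}. Suppose also that
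\begin{equation}\label{timing}
\text{if $u\in G_{1-j}$ precedes $v\in G_j$, then $h_nu$ is idle or precedes $h_nv$.}
\end{equation}
Given strategies $\sigma_n$ for player $j$, he can play $0$ at idle cells, and at $h_nv$ play the reply of $\sigma_n$ to the values $x(h_nu)$, for the $u\in G_{1-j}$ preceding $v$. Then each $h_n^{-1}\cdot x$ follows $\sigma_n$. So if $\sigma_n$ forces an invariant set $B_n$, he forces $\bigcap_nB_n$.

(1) Let $a,b$ freely generate $\F_2\le G$, and let $r_0,r_1,\dots$ be a finite or infinite list of right coset representatives. For a reduced word $w$, the \emph{level} of $wr_k$ is $|w|+k$. Give $wr_k$ to I if $w$ begins with $a^{\pm1}$, and to II if $w$ begins with $b^{\pm1}$. Give $r_k$ to player $k\bmod 2$. Level $k$ is finite and, apart from $r_k$, evenly divided. So some enumeration realizes this partition with nondecreasing levels.

For player I take $h_n=a^nb$, $n\geq1$. Let $u=wr_k\in G_1$ precede $v\in G_0$. If $w$ begins with $b^{-1}$, cancellation makes the level of $h_nu$ smaller than that of $h_nv$. Otherwise $h_nu$ is idle. This proves \eqref{timing}. For player II take $h_n=b^na$ and argue symmetrically.

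(2) Let $a,b$ be a graded pair, and let $h_0,h_1,h_2,h_3$ be $aa,ab,ba,bb$. Scale $\chi$ so that $\chi(h_i)=1$. Extend $\chi$ to $G$ by $\chi(hr)=\chi(h)$, where $h\in\langle a,b\rangle$ and $r$ ranges over right coset representatives including $e$. Then $\chi(h_ig)=\chi(g)+1$ for all $g$. Let $P_k$ be the set of the $4^k$ products of $k$ of the $h_i$. Put $G_0=\bigcup_{k\ge0}P_k$ and $G_1=G\sm G_0$.

We enumerate $G$ in rounds, each player having $4^k$ moves in round $k$. Player I goes through $P_k$, leaving $h_0P_{k-1}\cup h_1P_{k-1}$ to the second half of the round when $k\geq 1$. Player II goes through a set $N_k\subseteq G_1$ on which $\chi\le k-1$, chosen as follows, with $N_{-1}=\emptyset$. He starts with the unused cells of $G_1\cap(h_0N_{k-1}\cup h_1N_{k-1})$, which occupy at most the first half of the round. He continues with the first unused cells of $G_1$ having $\chi\le k-1$, in a fixed ordering of type $\omega$. There are infinitely many such cells, for instance the $h_0^{-n}$ with $n$ large. Every cell is eventually used.

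We check \eqref{timing} for $h_0$ and $h_1$. Let $u\in N_l$ precede $v\in P_k$, so $l\le k$, and let $i\le1$. If $h_iu\in G_0$, then $\chi(h_iu)\le k$, so $h_iu$ is played by the end of round $k$. If $h_iu\in G_1$, it is played by the middle of round $l+1$. In both cases it precedes $h_iv$, which is played in the second half of round $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fail}]
(1) Choose $\pi$ so that each of $G_0,G_1$ contains a left translate of every finite set. Then each player can force $G\cdot U$ for any nonempty open $U$. Let $B=f^{-1}(A_*)$ be invariant with $f$ continuous, and take $C$ from Lemma~\ref{split}. If some point with dense orbit lies outside $f^{-1}(C)$, then $f$ is constant. Otherwise $f^{-1}(C)$ is comeager, so some fiber of $f$ has nonempty interior. Either way $f$ is constant on a nonempty open set $U$. Then $G\cdot U$ is contained in $B$ or disjoint from it, and $B$ is determined. So $\bG_c$ is as required.

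(2) Use the enumeration of Lemma~\ref{filter}(1), and let $Y$ be an invariant Borel set. Player I can force $Y$ or its complement, since otherwise II could force both, and hence the empty set. Likewise, if I can force $Y$ then so can II, since otherwise I could also force the complement.

Let $B=f^{-1}(A_*)$ be invariant with $f$ Borel, and take $C$ from Lemma~\ref{split}. The sets
\[
f^{-1}(C),\qquad B\cap f^{-1}(C),\qquad \{x\notin f^{-1}(C):f(x)(n)=1\}\quad(n\in\omega)
\]
are invariant and Borel. For each of them, take the set or its complement, whichever I can force, and let $Y$ be the intersection. Both players can force $Y$, and $Y$ is contained in $B$ or disjoint from it. So $B$ is determined, and $\bG_b$ is as required.

The same proof gives the statement about Turing equivalence. Indeed, by Martin's argument \cite{Martin68}, a player can force a Turing-invariant set iff it contains a cone, and this property is preserved by countable intersections.

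(3) Use the enumeration of Lemma~\ref{filter}(2). Given a Borel $f\colon S^G\to2^\omega$, call a Borel set $N\subseteq2^\omega$ \emph{$f$-null} if I can force the orbit of the run to miss $f^{-1}(N)$. The $f$-null sets are closed under finite unions and Borel subsets. If $N$ is not $f$-null, then II can force the orbit to meet $f^{-1}(N)$. We construct an undetermined $A\subseteq2^\omega$ such that, for every Borel $f$,
\begin{equation}\label{regular}
\begin{gathered}
\text{$2^\omega\sm A$ is contained in an $f$-null set,}\\
\text{or contains a Borel set which is not $f$-null.}
\end{gathered}
\end{equation}
If $f^{-1}(A)$ is invariant, then I wins it in the first case and II wins it in the second. So the class of Borel preimages of $A$ will be as required.

For $z\in2^\omega$ let $u_z=\{n:z(2n)=1\}$ and $v_z=\{n:z(2n+1)=1\}$. We build $\subseteq^*$-decreasing sequences $\langle I_\alpha\rangle$ and $\langle J_\alpha\rangle$, $\alpha<\omega_1$, of infinite subsets of $\omega$. Let $\rho_0(z)$ be the least $\alpha$ such that $u_z$ is finite or $u_z\not\subseteq^*I_\alpha$, or $\omega_1$ if there is no such $\alpha$. Define $\rho_1(z)$ in the same way from $v_z$ and the $J_\alpha$. Put
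\begin{gather*}
A=\{z:\rho_0(z)>\rho_1(z)\},\qquad R_\alpha=\{z:\rho_0(z)>\alpha,\ \rho_1(z)>\alpha\},\\
Q_\alpha=\{z:\rho_0(z)\le\alpha,\ \rho_0(z)\le\rho_1(z)\}.
\end{gather*}
The sets $Q_\alpha$ and $R_\alpha$ are Borel and depend only on the stages up to $\alpha$. Also $Q_\alpha\subseteq2^\omega\sm A\subseteq Q_\alpha\cup R_\alpha$.

Start with $I_0=J_0=\omega$ and take pseudo-intersections at limit stages. By CH, list in type $\omega_1$ all Borel $f$ and all strategies for the ordinary game on $2$. At stage $\alpha+1$ we treat the $\alpha$th item. Split $I_\alpha$ into two infinite halves, and note that no infinite set is almost contained in both. Put $J_{\alpha+1}=J_\alpha$ unless otherwise stated.

\emph{A function $f$.} If $R_\alpha$ is $f$-null, let $I_{\alpha+1}=I_\alpha$. Then \eqref{regular} holds, whether or not $Q_\alpha$ is $f$-null. Otherwise, for one of the halves $I'$ the set $\{z\in R_\alpha:u_z\not\subseteq^*I'\}$ is not $f$-null. Let $I_{\alpha+1}=I'$. That set is then contained in $Q_{\alpha+1}$, and \eqref{regular} holds.

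\emph{A strategy for I.} Let $z$ be its run with $v_z=J_\alpha$. Let $I_{\alpha+1}$ be a half of $I_\alpha$ which ensures $\rho_0(z)\le\alpha+1$. Since $\rho_1(z)>\alpha+1$, we get $z\notin A$.

\emph{A strategy for II.} Let $z$ be its run with $u_z=I_\alpha$. Put $I_{\alpha+1}=I_\alpha$, and halve $J_\alpha$ so that $\rho_1(z)\le\alpha+1<\rho_0(z)$. Then $z\in A$.

Thus $A$ is undetermined and satisfies \eqref{regular}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{exact}]
One direction is Theorem~\ref{every}. For the other, suppose $a,b$ freely generate a semigroup, and let $H=\langle a,b\rangle$. By the Tits alternative \cite{Tits}, a finitely generated linear group contains $\F_2$ or is virtually solvable. So by Theorem~\ref{fail} it suffices to find a graded pair when $H$ is virtually solvable.

Being infinite and finitely generated, $H$ then has a normal subgroup $H'$ of finite index $m$ with a nonzero homomorphism $\chi\colon H'\to\Z$. For each $c\in H/H'$ choose positive words $p_c\in c$ and $q_c\in c^{-1}$, both empty when $c=H'$. The Schreier generators of $H'$ are
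\[
p_csp_{cs}^{-1}=(p_csq_{cs})(p_{cs}q_{cs})^{-1},\qquad s\in\{a,b\}.
\]
Hence $\chi(p)\ne0$ for some positive word $p\in H'$, which we may assume begins with $a$. For $k=1$ or $k=2$, the words $p^kb^m$ and $b^mp^k$ have the same nonzero value under $\chi$. They are distinct and of equal length, so they form a graded pair.
\end{proof}

\begin{remark}[CH]
In Theorem~\ref{main} the two alphabets must match. List the compact sets $K_\alpha\subseteq\ww$ and the strategies $\tau_\alpha$ for II in type $\omega_1$. Let $A$ consist of one run of each $\tau_\alpha$, chosen outside $\bigcup_{\beta<\alpha}K_\beta$. Then $A$ meets each compact set in a countable set, and neither player wins $A$. But every continuous preimage of $A$ in $2^\omega$ is $\bS^0_2$. So for a general pointclass, determinacy on $2$ does not imply determinacy on $\omega$.
\end{remark}

\section{$(\bG,E)$-determinacy}\label{sec:ged}

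Let $E$ be an equivalence relation on a Polish space $X$. In \cite{CFJ}, \emph{$(\bG,E)$-determinacy} is the statement that $\pi^{-1}(B)$ is determined for every invariant $B\subseteq X$ in $\bG$ and every continuous surjection $\pi\colon\ww\to X$. It is observed there that, without surjectivity, Silver's theorem would recover $\bG$-determinacy for most pointclasses. In fact surjectivity is no restriction, which makes this notion easier to analyze than the one for enumerations.

\begin{lemma}\label{onto}
Assume $(\bG,E)$-determinacy. If $B\subseteq X$ is an invariant $\bG$ set and $\varphi\colon2^\omega\to X$ is continuous, then $\varphi^{-1}(B)$ is determined.
\end{lemma}

\begin{proof}
We may assume there is a point $p\notin B$. Let $\rho\colon\ww\to X$ be a continuous surjection, and write $\bar z(k)=\min(z(k),1)$. Define a continuous surjection by
\[
\pi(m\conc n\conc z)=\begin{cases}\varphi(\bar z)&\text{if }m=0,\\ p&\text{if }m>0,\ n=0,\\ \rho(z)&\text{if }m,n>0.\end{cases}
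\]
A winning strategy for I in $\pi^{-1}(B)$ must open with $m=0$. So a winning strategy for either player in $\pi^{-1}(B)$ gives one for the same player in $\varphi^{-1}(B)$.
\end{proof}

If $E$ is Borel with countably many classes, then every invariant set is Borel and $(\bG,E)$-determinacy holds outright. The other case is as follows.

\begin{theorem}\label{borel}
Let $E$ be a Borel equivalence relation with uncountably many classes. Then $(\bG,E)$-determinacy is equivalent to $\bG$-determinacy if either
\begin{enumerate}
\item $\bG$ is Borel-closed, or
\item $\bG$ is reasonable and every class of $E$ is countable.
\end{enumerate}
In ZFC, the countability assumption in \textup{(2)} cannot be dropped.
\end{theorem}

\begin{proof}
By Silver's theorem \cite{Silver} there is a continuous $\varphi\colon2^\omega\to X$ sending distinct points to inequivalent points. It suffices to find an invariant $f\colon X\to2^\omega$ with $f\circ\varphi=\mathrm{id}$ which is Borel in case (1) and $\bD^0_3$-measurable in case (2). For then, given $A\subseteq2^\omega$ in $\bG$, Lemma~\ref{onto} applies to $B=f^{-1}(A)$, and $\varphi^{-1}(B)=A$.

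(1) Disjoint invariant analytic sets are separated by an invariant Borel set \cite[14.14]{Kechris}. So there is an invariant Borel $Y_n$ containing $\{\varphi(z):z(n)=1\}$ and missing $\{\varphi(z):z(n)=0\}$. Let $f(x)(n)=1$ iff $x\in Y_n$.

(2) By \cite{FM}, $E$ is induced by a countable group $\{g_n:n\in\omega\}$ of Borel automorphisms. The maps $g_n\circ\varphi$ are all continuous on a comeager set. Passing to a Cantor subset of it, we may assume they are continuous. Put $f(g_n\varphi(z))=z$, and let $f$ be constant on the remaining points. Then $f$ is invariant, and it is continuous on each compact set $g_n\varphi(2^\omega)$. Hence it is $\bD^0_3$-measurable.

For the last assertion, let $M\subseteq2^\omega$ be a Borel set which is not of finite rank. On $X=(2\times2^\omega)^\omega$ define
\[
h(\langle i_n,t_n\rangle_n)=\langle i_n+1_M(t_n)\bmod2\rangle_n,
\]
and let the classes of $E$ be the fibers of $h$. No set of finite rank separates two of these fibers. To see this, let $y\ne y'$ and fix $t_*\notin M$. Send $t$ to the sequence whose $n$th term is $(y(n),t_*)$ if $y(n)=y'(n)$, and $(y(n),t)$ otherwise. This continuous map takes $M$ into $h^{-1}(y')$ and its complement into $h^{-1}(y)$.

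Now let $f$ have finite Baire class, with $f^{-1}(A_*)$ invariant. By Lemma~\ref{split} and the inseparability of the classes, $f$ takes at most one value outside a countable set. So $f^{-1}(A_*)$ is Borel. Thus $(\bG_f,E)$-determinacy holds, while $\bG_f$-determinacy fails.
\end{proof}

For Borel-closed $\bG$, then, $(\bG,E)$-determinacy depends only on whether $E$ has uncountably many classes. In particular it is preserved by Borel isomorphism, as asked in \cite[Question 21]{CFJ}. Question 22 of \cite{CFJ} asks which subshifts satisfy the implication. Case (2) applies to every uncountable Borel invariant subset of $2^G$, with any Polish topology giving its Borel structure. For closed subshifts we can also say exactly when no hypothesis on $\bG$ is needed.

\begin{theorem}[ZFC]\label{subshift}
Let $X\subseteq2^G$ be nonempty, closed and invariant, and let $E$ be its shift relation. The implication from $(\bG,E)$-determinacy to $\bG$-determinacy on $2$ holds
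\begin{enumerate}
\item for all reasonable $\bG$ if and only if $X$ is uncountable;
\item for all pointclasses $\bG$ if and only if $X$ contains uncountably many minimal subshifts.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Theorem~\ref{borel}, with $\bG_b$ as the counterexample when $X$ is countable.

For (2), a subshift is minimal iff every clopen set either misses it or covers it by finitely many translates. So the minimal subshifts of $X$ form a $G_\delta$ set in the hyperspace of compact sets. If this set is uncountable, it contains a Cantor set $\{X_z:z\in2^\omega\}$. The $X_z$ are pairwise disjoint, and their union $K$ is compact. The invariant map $f\colon K\to2^\omega$ sending $X_z$ to $z$ has closed graph, so it is continuous. The lexicographically least point $\varphi(z)$ of $X_z$ also depends continuously on $z$.

Suppose $A\subseteq 2^\omega$ is an undetermined $\bG$ set. By Lemma~\ref{dense} we may assume that $A$ and its complement are dense. Then $B=f^{-1}(A)$ lies in $\bG$ by Lemma~\ref{patch}, and $\varphi^{-1}(B)=A$. By Lemma~\ref{onto}, $(\bG,E)$-determinacy fails.

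Conversely, suppose $X$ has only countably many minimal subshifts. Let $f^{-1}(A_*)$ be invariant with $f\colon X\to 2^\omega$ continuous, and take $C$ from Lemma~\ref{split}. If $f(x)\notin C$, then $f$ is constant on the orbit closure of $x$, which contains a minimal subshift. So $f$ has countable range, and $f^{-1}(A_*)$ is Borel. Thus $\bG_c$ is a counterexample.
\end{proof}

Part (2) applies to every uncountable subshift $X\subseteq2^\Z$ of finite type. By \cite[Lemma 18]{CFJ}, the de Bruijn graph of $X$ has two different cycles through one vertex. Traversing them in the two possible orders gives distinct closed paths of a common length $m$. Their concatenations form a copy of $2^\Z$ under the $m$th power of the shift. This copy has uncountably many minimal subsystems. Each of them lies in a minimal subshift of $X$, and each minimal subshift contains at most $m$ of them. So the second theorem of \cite{CFJ} also holds for every pointclass, for games on $2$.

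\section{Conclusion}

For a suitable enumeration, shift-invariant determinacy is equivalent to determinacy for every group and every pointclass. For arbitrary enumerations a gap remains between Theorems~\ref{every} and \ref{fail}. The grading in Lemma~\ref{filter}(2) serves only to put the moves in a usable order, but we do not know how to do without it.

\begin{question}
Does the conclusion of Theorem~\ref{every} fail for every group containing a free subsemigroup of rank two? Is CH needed in Theorem~\ref{fail}(3)?
\end{question}

The last assertion of Theorem~\ref{fail} shows that closure under Borel substitution is not enough to pass from Turing determinacy to determinacy. Our counterexamples use the axiom of choice, and we have not made them closed under countable unions or projections. They do not decide whether Turing determinacy implies AD, or the following analogue of that problem.

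\begin{question}
Let $\pi$ be the enumeration of $\F_2$ from Lemma~\ref{filter}(1). In ZF+DC, does the determinacy of the $\pi$-game for all invariant sets imply AD?
\end{question}

\end{document}
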